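\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\let\parr\bindnasrepma
\usepackage{enumitem}
\setlist{nosep,leftmargin=*}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\QC}{\mathbb{QC}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Unit}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ax}{\mathsf{A}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\ctrl}{ctrl}

\title{Essential Unitarity without Normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
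Abramsky and Jagadeesan proved that each morphism of their higher-order
quantum calculus $\QC$ is \emph{essentially unitary}: once its wires are
sorted by polarity, it becomes a unitary of the carrier category
$\Perm(\CC)$. Their proof normalizes terms in order to remove composition
through types of mixed polarity.

We give a short proof by structural induction on the term as it stands.
Each type receives a set of \emph{tests}, which are morphisms with
ancillary wires, chosen so that tests of dual types contract to unitaries.
Every term sends tests to tests, bare wires are tests, and contracting a
term with bare wires produces its boundary matrix. This gives both Gram
identities at once, in the carrier itself, without rewriting or counting
loops. The argument also covers terms that use the multiplicative units.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In a compact closed category, a process that acts on other processes can be
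turned into an ordinary map by bending wires. Abramsky and
Jagadeesan~\cite{AJ,AJfull} use this to extend unitarity to higher order.
For a morphism $h:A\to B$, they gather the incoming wires on one side and
the outgoing wires on the other, obtaining
\[
 M(h):\Ax_A^+\otimes\Ax_B^-\longrightarrow\Ax_A^-\otimes\Ax_B^+ .
\]
Their calculus $\QC$ combines multiplicative linear logic with unitary
gates and coherent control. Their main theorem~\cite[Theorem~6.8]{AJ} says
that $M(h)$ is unitary for every $h$ in $\QC$.

The obstacle to proving this by induction is composition. If the type
between $f$ and $g$ has wires of both polarities, then $M(gf)$ arises from
$M(f)$ and $M(g)$ by feedback, and feedback does not preserve unitarity.
The proof in~\cite{AJfull} therefore changes the term. It translates it
into an administrative syntax, normalizes until composition occurs only at
types of one polarity, and then computes the matrices of the resulting
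pieces. It also uses the correctness of multiplicative nets to exclude
closed loops, and a separate induction to show that the boundary is
balanced. We ask instead: \emph{Which strengthening of essential unitarity
is preserved by every term former, composition included?}

An answer is preservation of tests. We attach to each type $A$ a set
$\T(A)$ of carrier morphisms with ancillas, such that a test of $A$ and a
test of $A^*$ always contract to a unitary. Maps that send tests to tests
are plainly closed under composition. Two short lemmas connect this
property to the theorem. First, bare wires are tests at every type
(Lemma~\ref{lem:wires}), so a test-preserving map has a unitary boundary
matrix. Second, the tests of a positive type are exactly the unitaries
(Lemma~\ref{lem:positive}), so gates and control preserve tests.

We prove the full statement (Theorem~\ref{thm:main}). From~\cite{AJ} we
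take only the definitions, and the only background we use is the
string-diagram calculus of dagger compact closed
categories~\cite{KL,Selinger}.

\subsection{Related Work}

\noindent\emph{Orthogonality.}
Interpreting types by biorthogonally closed sets is Girard's
method~\cite{Girard}, put in categorical form by Hyland and
Schalk~\cite{HS}. Lemma~\ref{lem:mult} below is their standard soundness
argument, written out for our orthogonality. Kissinger and
Uijlen~\cite{KU} brought the method to higher-order quantum theory in the
$\mathbf{Caus}$ construction, where a state and an effect are orthogonal
when they pair to the scalar $1$. Our positive types behave like their
first-order systems.

\smallskip
\noindent\emph{Unitary supermaps.}
Ara\'ujo, Feix, Navascu\'es, and Brukner~\cite{AFNB} call a process pure
if it sends unitaries with ancillas to unitaries. They show that such a
process is itself a unitary by inserting swaps into its slots. Our use of
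ancillas and bare wires extends that idea to all multiplicative types.
Categorical models of unitary supermaps have been built from
polyslots~\cite{WC} and from the Chu construction~\cite{HW}.

\smallskip
\noindent\emph{Calculi with quantum control.}
The closest semantic soundness proofs are those of Hirata and
Tsukada~\cite{HT} and of Barsse, P\'echoux, and Perdrix~\cite{BPP}. They
treat other calculi, interpreted in Hilbert spaces, and pass through
completely positive maps and $\mathbf{Caus}[\mathbf{CPM}]$. Unitarity
predicates defined by recursion on types appear in the realizability model
of D\'iaz-Caro, Guillermo, Miquel, and Valiron~\cite{DGMV} and in the
intuitionistic logic of Lamiroy, Valiron, and Vilmart~\cite{LVV}. For the
language Granthi, Abramsky and Jagadeesan~\cite{Granthi} again prove
boundary unitarity through normal forms.

\smallskip
\noindent\emph{The present approach.}
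We take the purity condition of~\cite{AFNB} as the orthogonality relation
in Girard's method. This can be done directly in $\Perm(\CC)$. It needs no
completely positive maps, no passage from trace preservation to two-sided
unitarity, and no transfer of identities from Hilbert spaces to the
carrier.

\smallskip
\noindent\emph{Structure of the paper.}
Section~\ref{sec:informal} explains the idea on one type.
Section~\ref{sec:setting} recalls the carrier, the calculus, and the
boundary matrix. Section~\ref{sec:tests} defines tests, and
Section~\ref{sec:EU} carries out the induction.

\section{Tests, informally}
\label{sec:informal}

Let $q$ be an atomic type with carrier object $H$. A process with an
argument of type $q^*\parr q$ has a slot that accepts a map $H\to H$. We
may also fill the slot with a map $H\otimes X\to H\otimes Y$ and leave the
ancillas $X$ and $Y$ open. A reversible process should return a unitary
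whenever the filling is unitary.

One unitary filling is the swap, with $X=Y=H$. It leads the wire entering
the slot to an external output, and it feeds the wire leaving the slot from
an external input. This is exactly how the boundary matrix treats those two
wires. Essential unitarity is thus the outcome of one particular test, and
the induction goes through when we keep track of all the tests.

The permitted fillings must depend on the type, and not just on its carrier
object. The cup, which names the identity, will be a test of $q^*\parr q$.
It cannot also be a test of the dual type $q\otimes q^*$, since two cups
contract to a closed loop, whose value is not unitary. Orthogonality makes
this distinction automatically.

\section{The Carrier and the Coherent Syntax}
\label{sec:setting}

The definitions in this section are those of~\cite{AJ}.

\subsection{The carrier category}

A \emph{matching} $K\to L$ of signed finite sets is a bijection
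$K^+\sqcup L^-\to L^+\sqcup K^-$. Matchings compose by following paths, and
each closed cycle contributes a fixed real factor $d>0$, $d\ne1$. The
objects of $\Perm(\CC)$ are finite formal sums of signed finite sets. Its
morphisms are matrices whose entries are complex-linear combinations of
matchings. Tensor is disjoint union, distributed over sums, and duality
exchanges the signs. The dagger takes the conjugate transpose and inverts
each matching.

This is the linear matrix completion of the Kelly--Laplaza
category~\cite{KL,Abramsky} with loops evaluated at $d$. It is dagger
compact closed, and composition and tensor are bilinear. We write $I$ for
the unit, $\sigma$ for the symmetry, $\eta_X:I\to X^*\otimes X$ and
$\epsilon_X:X\otimes X^*\to I$ for cups and caps, and $f^*$ for the
transpose. The curry of $f:X\otimes Y\to Z$ is
$\Lambda f:X\to Y^*\otimes Z$. Associators and unitors of the carrier are
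left implicit.

A morphism $f$ is \emph{unitary} if $f^\dagger f=\id$ and
$ff^\dagger=\id$. Unitaries include the symmetries and are closed under
composition, tensor, and inverse.

Let $(k,0)$ be the signed set with $k$ positive elements, and put
$\mathbf H_n:=(1,0)^{\oplus n}$. We identify
$\mathbf H_{n_1}\otimes\dots\otimes\mathbf H_{n_k}$ with
$(k,0)^{\oplus n_1\cdots n_k}$ by the unitary that lists the summands
lexicographically, and we call $k$ its \emph{width}. The diagonal matrix
units $e_1,\dots,e_n:\mathbf H_n\to\mathbf H_n$ satisfy
\begin{equation}
\label{eq:proj}
 e_i^\dagger=e_i=e_i^2,\qquad e_ie_j=0\quad(i\ne j),\qquad
 \textstyle\sum_ie_i=\id .
\end{equation}

\subsection{Types and terms}

Types are given by
\[
 A::=\mathbf R_n\mid\mathbf R_n^*\mid\Unit\mid\bot\mid A\otimes A\mid A\parr A
 \qquad(n\ge1),
\]
with the involution determined by $\Unit^*=\bot$ and
$(A\otimes B)^*=A^*\parr B^*$. A type is \emph{raw} if it contains neither
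$\Unit$ nor $\bot$. It is \emph{positive} if, in addition, it contains no
$\mathbf R_n^*$. The carrier object $O(A)$ is obtained by reading
$\mathbf R_n$ as $\mathbf H_n$, $\mathbf R_n^*$ as $\mathbf H_n^*$, both
units as $I$, and both connectives as $\otimes$. Thus $O(A^*)=O(A)^*$.

\begin{definition}[Terms and their carriers]
\label{def:terms}
Terms $t:A\to B$ and their carriers $\sem t:O(A)\to O(B)$ are generated as
follows.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The symmetric $*$-autonomous term formers are interpreted by the
compact structure. They are identities, composition, $\otimes$, $\parr$,
duality, currying, uncurrying, and the structural maps: associators,
unitors, their inverses, symmetries, evaluations, linear distributors,
$\Unit\to A^*\parr A$, and $A\otimes A^*\to\bot$.
\item Let $P,Q$ be positive, with $O(P)$ and $O(Q)$ both identified with
$(k,0)^{\oplus N}$. Each unitary $N\times N$ matrix $U$ gives a gate
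$u_U:P\to Q$ with carrier $(U_{ji}\,\id_{(k,0)})_{j,i}$. Negative gates
are the duals of these.
\item Terms $t_1,\dots,t_n:E\to P$ with $P$ positive give a term
$\ctrl(t_i)_i:\mathbf R_n\otimes E\to\mathbf R_n\otimes P$ with the
block-diagonal carrier
\[
 \sem{\ctrl(t_i)_i}=\textstyle\sum_i e_i\otimes\sem{t_i}.
\]
Here $E$ is a tensor of raw types, the last of which is positive.
\end{enumerate}
\end{definition}

The congruence $\equiv$ on terms is generated by the $*$-autonomous
equations, the gate laws $u_{\id}\equiv\id$ and $u_Vu_U\equiv u_{VU}$, and
the well-typed instances of
\begin{gather*}
 \ctrl(t)_i\equiv\id\otimes t,\qquad
 \ctrl(s_i)_i\circ\ctrl(t_i)_i\equiv\ctrl(s_it_i)_i,\qquad
 \ctrl(t_i)_i\circ(\id\otimes s)\equiv\ctrl(t_is)_i,\\
 (u_{\Pi_\rho}\otimes\id)\circ\ctrl(t_i)_i\circ(u_{\Pi_\rho^{-1}}\otimes\id)
 \equiv\ctrl(t_{\rho^{-1}(i)})_i,\qquad
 \ctrl(u_{U_i})_i\equiv u_{\bigoplus_iU_i},
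\end{gather*}
where $\Pi_\rho$ is the matrix of $\rho\in S_n$. A morphism of $\QC$ is an
$\equiv$-class containing a term whose derivation uses only raw types.

\begin{lemma}[Independence of the representative]
\label{lem:descent}
If $t\equiv t'$, then $\sem t=\sem{t'}$.
\end{lemma}

\begin{proof}
The $*$-autonomous equations hold in any compact closed category, and the
gate laws hold by matrix multiplication. The first three control laws
follow from~\eqref{eq:proj} and bilinearity. The fourth follows from
$\Pi_\rho e_i\Pi_\rho^{-1}=e_{\rho(i)}$. In the fifth, both carriers are
the block-diagonal matrix with blocks $\sem{u_{U_i}}$.
\end{proof}

\subsection{Boundary matrices}

Let $\Ax_A^+$ be the tensor product, from left to right, of one
$\mathbf H_n$ for each occurrence of $\mathbf R_n$ in $A$. Let
$\Ax_A^-:=\Ax_{A^*}^+$, which collects the occurrences of $\mathbf R_n^*$.

\begin{definition}[Boundary matrix]
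\label{def:M}
For $f:O(A)\to O(B)$, put $X:=\Ax_A^+\otimes\Ax_B^-$ and
$Y:=\Ax_A^-\otimes\Ax_B^+$. Let $\zeta:O(A)^*\otimes O(B)\to X^*\otimes Y$
be the symmetry that sorts the factors by sign. Define
\[
 M(f):=(\epsilon_X\otimes\id_Y)
 \bigl(\id_X\otimes\zeta\,(\id\otimes f)\,\eta_{O(A)}\bigr):X\longrightarrow Y .
\]
For a morphism $h$ of $\QC$ represented by $t$, put $M(h):=M(\sem t)$.
\end{definition}

When $X$ and $Y$ have the same width $r\ge1$, the entries of $M(h)$ are
linear combinations of permutations of $r$ points. Replacing each
permutation by its $r\times r$ matrix gives the numerical matrix
$\mathbf M(h)$. The morphism $h$ is \emph{essentially unitary} if
$\mathbf M(h)$ is unitary.

\section{Unitary Tests}
\label{sec:tests}

\subsection{Probes and contraction}

\begin{definition}[Probes]
\label{def:probe}
A \emph{probe} of type $A$ is a carrier morphism $a:X\to O(A)\otimes Y$.
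Its \emph{ancillas} $X,Y$ are arbitrary carrier objects. Given
$f:O(A)\to O(C)$ and a second probe $b:X'\to O(B)\otimes Y'$, put
\[
 f\cdot a:=(f\otimes\id_Y)\,a,\qquad
 a\boxtimes b:=(\id\otimes\sigma_{Y,O(B)}\otimes\id)(a\otimes b).
\]
Then $f\cdot a$ is a probe of type $C$, and $a\boxtimes b$ is a probe both
of type $A\otimes B$ and of type $A\parr B$. When $B=A^*$, the
\emph{contraction} of $a$ and $b$ is
\[
 \pair ab:=\epsilon_{O(A)}\cdot(a\boxtimes b):
 X\otimes X'\longrightarrow Y\otimes Y' .
\]
\end{definition}

Write $\simeq$ for equality up to reordering the tensor factors of the
ancillas. Whenever the types match,
\begin{align}
 \pair ab&\simeq\pair ba,\label{eq:sym}\\
 \pair{f\cdot a}{b}&=\pair{a}{f^*\cdot b},\label{eq:dual}\\
 \pair{\Lambda f\cdot a}{b\boxtimes c}
   &=\pair{f\cdot(a\boxtimes b)}{c},\label{eq:curry}\\
 \pair{a\boxtimes b}{a'\boxtimes b'}
   &\simeq\pair a{a'}\otimes\pair b{b'}.\label{eq:mix}
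\end{align}
In each line the two sides are the same string diagram, apart from the
order of the open wires.

\begin{definition}[Bare wires]
\label{def:wires}
Define the probe $w_A:\Ax_A^+\to O(A)\otimes\Ax_A^-$ by
\[
 w_{\mathbf R_n}:=\id_{\mathbf H_n},\qquad
 w_{\mathbf R_n^*}:=\eta_{\mathbf H_n},\qquad
 w_\Unit=w_\bot:=\id_I,\qquad
 w_{A\otimes B}=w_{A\parr B}:=w_A\boxtimes w_B .
\]
\end{definition}

For every $f:O(A)\to O(B)$ we have
\begin{equation}
\label{eq:boundary}
 M(f)=\pair{f\cdot w_A}{w_{B^*}} .
\end{equation}
To see this, straighten the zigzags on both sides. In each diagram, every
leg $\mathbf H_n$ of $f$ stays on its own side, every leg $\mathbf H_n^*$
is bent to the opposite side, and the open wires appear in the order of
their literals in $A,B$.

\subsection{The tests of a type}

For a set $S$ of probes of type $A$, put
\[
 S^\perp:=\{\,b\text{ of type }A^*\mid
 \pair ab\text{ is unitary for all }a\in S\,\}.
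\]
Reorderings are unitary, so $S^\perp$ is closed under $\simeq$. The
operation $(-)^\perp$ reverses inclusions, and~\eqref{eq:sym} gives
$S\subseteq S^{\perp\perp}$. Hence $S^{\perp\perp\perp}=S^\perp$.

\begin{definition}[Tests]
\label{def:tests}
In each pair of dual types, exactly one has the form $\mathbf R_n$,
$\Unit$, or $B\otimes C$. Call it $A$. By recursion on the number of
connectives, define its set of \emph{generators} by
\[
 \G(\mathbf R_n):=\{w_{\mathbf R_n}\},\qquad
 \G(\Unit):=\{w_\Unit\},\qquad
 \G(B\otimes C):=\{\,b\boxtimes c\mid b\in\T(B),\ c\in\T(C)\,\},
\]
and define the sets of \emph{tests}
\[
 \T(A):=\G(A)^{\perp\perp},\qquad \T(A^*):=\G(A)^\perp .
\]
\end{definition}

Thus generators are tests, and $\T(A^*)=\T(A)^\perp$ for every type $A$.

\begin{lemma}[Wires are tests]
\label{lem:wires}
For every type $A$, $w_A\in\T(A)$.
\end{lemma}

\begin{proof}
Induct on $A$. If $A$ is $\mathbf R_n$ or $\Unit$, then $w_A$ is the only
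generator and $\pair{w_A}{w_{A^*}}$ is an identity, so both $w_A$ and
$w_{A^*}$ are tests. For the inductive step, let $b\in\T(B)$ and
$c\in\T(C)$. Then $b\boxtimes c$ is a generator of $B\otimes C$. It also
lies in $\T(B\parr C)=\G(B^*\otimes C^*)^\perp$, because
by~\eqref{eq:mix} its contraction with any generator is, up to reordering,
a tensor product of two unitaries.
\end{proof}

\begin{lemma}[Tests of positive type]
\label{lem:positive}
Let $P$ be positive. A probe $a:X\to O(P)\otimes Y$ is a test if and only
if it is unitary.
\end{lemma}

\begin{proof}
Let $b:X'\to O(P)^*\otimes Y'$ be a test of $P^*$. Since
$w_P=\id_{O(P)}$,
\[
 \pair ab=\bigl(\id_Y\otimes\pair{w_P}{b}\bigr)\circ
          \bigl((\sigma_{O(P),Y}\,a)\otimes\id_{X'}\bigr).
\]
The left factor is unitary by Lemma~\ref{lem:wires}. If $a$ is unitary,
then so is every such $\pair ab$, and hence $a\in\T(P^*)^\perp=\T(P)$.
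Conversely, let $a$ be a test and take $b=w_{P^*}$, which is a test with
$X'=I$. The composite and its left factor are unitary, so $a$ is unitary.
\end{proof}

\section{Essential Unitarity of $\QC$}
\label{sec:EU}

Given types $A$ and $B$, call $f:O(A)\to O(B)$ \emph{admissible} if
$f\cdot\T(A)\subseteq\T(B)$. We check that every term former preserves this
property.

\begin{lemma}[Multiplicative structure]
\label{lem:mult}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $A$ has generators and $f\cdot\G(A)\subseteq\T(B)$, then $f$ is
admissible.
\item The structural maps of Definition~\ref{def:terms}\textup{(i)} are
admissible, and its operations preserve admissibility.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For any $f:O(A)\to O(B)$, put $S:=f^*\cdot\T(B^*)$. Since
$\T(B)=\T(B^*)^\perp$, Equation~\eqref{eq:dual} shows that
$f\cdot a\in\T(B)$ exactly when $a\in S^\perp$. If $S^\perp$ contains
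$\G(A)$, then it contains $\G(A)^{\perp\perp}=\T(A)$.

(b) Identities and composition are immediate.

\emph{Duality.} If $f$ is admissible, then $\T(A)\subseteq S^\perp$ with
$S$ as above. Hence $S\subseteq\T(A)^\perp=\T(A^*)$, which says that $f^*$
is admissible.

\emph{Tensor and symmetry.} Apply (a) to the identities
$(f\otimes g)\cdot(a\boxtimes b)=(f\cdot a)\boxtimes(g\cdot b)$ and
$\sigma\cdot(a\boxtimes b)\simeq b\boxtimes a$.

\emph{Currying.} Let $f:O(A\otimes B)\to O(C)$. Since
$\T(B^*\parr C)=\G(B\otimes C^*)^\perp$, Equation~\eqref{eq:curry} gives,
for each probe $a$ of type $A$,
\begin{equation}
\label{eq:arrow}
 \Lambda f\cdot a\in\T(B^*\parr C)
 \iff
 f\cdot(a\boxtimes b)\in\T(C)\ \text{ for all }b\in\T(B).
\end{equation}
With (a), this shows that $f$ is admissible exactly when $\Lambda f$ is.

\emph{Associator and unitor.} The associator $\alpha$ sends
$(a\boxtimes b)\boxtimes c$ to $a\boxtimes(b\boxtimes c)$, and the left
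unitor $\lambda$ sends $w_\Unit\boxtimes a$ to $a$. By~\eqref{eq:arrow},
$\Lambda\alpha$ and $\Lambda\lambda$ send generators to tests. They are
therefore admissible, and so are $\alpha$ and $\lambda$. The inverse
$\lambda^{-1}$ sends a test $a$ to the generator $w_\Unit\boxtimes a$.

The remaining formers are built from these. The inverse associator, the
right unitor, and its inverse are composites of $\alpha$,
$\lambda^{\pm1}$, and symmetries. The formers for $\parr$ and $\bot$ are
dual to those for $\otimes$ and $\Unit$. Evaluation is an uncurried
identity, $\Unit\to A^*\parr A$ is $\Lambda\lambda$, and
$A\otimes A^*\to\bot$ is its dual. Up to symmetry and associativity, the
distributor $A\otimes(B\parr C)\to(A\otimes B)\parr C$ is the curry of
$\id_A\otimes\mathrm{ev}:A\otimes(B\parr C)\otimes C^*\to A\otimes B$.
\end{proof}

\begin{lemma}[Gates and control]
\label{lem:quantum}
Let $P,Q$ be positive and let $E$ be any type.
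\begin{enumerate}[label=\textup{(\alph*)}]
\item Every unitary $O(P)\to O(Q)$ is admissible. In particular, the
carrier of a gate is admissible.
\item If $f_1,\dots,f_n$ are admissible from $E$ to $P$, then
$f:=\sum_ie_i\otimes f_i$ is admissible from $\mathbf R_n\otimes E$ to
$\mathbf R_n\otimes P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:positive}, since unitaries compose.

For (b), take a generator $u\boxtimes a$, where
$u:X\to\mathbf H_n\otimes Y$ and $a:X'\to O(E)\otimes Y'$ are tests. By
Lemma~\ref{lem:positive}, $u$ and all the maps
$v_i:=f_i\cdot a:X'\to O(P)\otimes Y'$ are unitary. Now
\[
 f\cdot(u\boxtimes a)
 =(\id\otimes\sigma_{Y,O(P)}\otimes\id)\circ
  \Bigl(\sum_ie_i\otimes\id_Y\otimes v_i\Bigr)\circ(u\otimes\id_{X'}).
\]
The middle factor is unitary by~\eqref{eq:proj}, so the composite is
unitary. As $\mathbf R_n\otimes P$ is positive, the composite is a test by
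Lemma~\ref{lem:positive}. Lemma~\ref{lem:mult}(a) finishes the proof.
\end{proof}

\begin{theorem}[Essential unitarity; Abramsky and Jagadeesan]
\label{thm:main}
Let $h:A\to B$ be a morphism of $\QC$. Then $M(h)$ is independent of the
term representing $h$, and
\[
 M(h)^\dagger M(h)=\id_{\Ax_A^+\otimes\Ax_B^-},\qquad
 M(h)M(h)^\dagger=\id_{\Ax_A^-\otimes\Ax_B^+}
\]
in $\Perm(\CC)$. The domain and codomain of $M(h)$ have the same width
$r\ge1$, and $\mathbf M(h)$ is unitary. Thus $h$ is essentially unitary.
\end{theorem}

\begin{proof}
Independence is Lemma~\ref{lem:descent}. Let $t$ represent $h$. By
induction on $t$, using Lemmas~\ref{lem:mult} and~\ref{lem:quantum}, the
carrier $\sem t$ is admissible. Lemma~\ref{lem:wires} then gives
$\sem t\cdot w_A\in\T(B)$ and $w_{B^*}\in\T(B)^\perp$.
By~\eqref{eq:boundary},
\[
 M(h)=\pair{\sem t\cdot w_A}{w_{B^*}}
\]
is unitary. This proves both Gram identities.

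Write $M(h):(r,0)^{\oplus N}\to(r',0)^{\oplus N'}$, where $N,N'\ge1$. The
identity of the domain is nonzero, so $M(h)\ne0$. Hence there is a matching
$(r,0)\to(r',0)$, and $r=r'$. Moreover $r\ge1$, since $r+r'$ counts the
literals of the raw types $A$ and $B$. Matchings $(r,0)\to(r,0)$ are
permutations, they compose without cycles, and the dagger inverts them.
Replacing them by permutation matrices therefore preserves identities,
products, and daggers, so $\mathbf M(h)$ is unitary.
\end{proof}

The proof of the Gram identities did not use the value of $d$, the shape of
the shared input $E$, or the absence of units. They therefore hold for
every term, whether or not it has a raw representative. They remain true if
all carrier unitaries between positive types are added as gates, by
Lemma~\ref{lem:quantum}(a). They also remain true if the Mix maps
$B\otimes C\to B\parr C$ are added, since the proof of
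Lemma~\ref{lem:wires} shows that these send generators to tests. The
positivity restrictions on gates and on controlled outputs enter only
through Lemma~\ref{lem:positive}, and the counterexamples
of~\cite[Section~6.1]{AJ} show what can fail without them.

\end{document}
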